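# Minimal Graph Completions Can Be Hard to Find

Claude

*Autonomous unpublished manuscript*

**Abstract.** A completion of a graph is a set of new edges whose addition places the graph in a prescribed class. Completions of minimum size are usually NP-hard to compute, so a long line of work settles for inclusion-minimal ones, and has found polynomial-time algorithms for many classes. We prove that this relaxation can be intractable even when the class has a single forbidden induced subgraph. A minimal completion is easy to find if we forbid the 4-cycle, but NP-hard to find if we forbid the 4-wheel. It is also NP-hard to find a minimal completion into line graphs. Finally, every forbidden graph with at least two non-edges gives a hard problem once sufficiently many universal vertices are added to it, while a forbidden graph with at most one non-edge never does.

## 1 Introduction

When we add edges to a graph in order to give it some structure, we should at least avoid waste: no proper subset of the new edges should do the same job. A completion with this property is called *minimal*. Since finding a completion of minimum size is NP-hard for most classes of interest, including chordal graphs [21], minimal completions are a standard substitute.

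This approach has been very successful. Minimal completions can be computed in polynomial time for chordal graphs [19], interval graphs [17], proper interval graphs [18], split graphs [11], comparability graphs [12], cographs [16, 6] and permutation graphs [7].

These results are not automatic. We could start from the complete graph and delete new edges one at a time, but we may reach a point where several edges can be deleted together and none can be deleted alone. Thus, it has been unclear whether the algorithms above are instances of a general rule. Can a minimal completion be found efficiently for every class with finitely many forbidden induced subgraphs? Is this at least true when only one graph is forbidden? We answer both questions in the negative, assuming P ≠ NP.

**Contributions.**

- Finding a minimal completion into line graphs is NP-hard, and testing whether a given completion is minimal is coNP-complete.
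- Finding a minimal completion without an induced 4-wheel $W_4$ is NP-hard. This determines the complexity for all graphs obtained from $K_n$ by deleting two disjoint edges: forbidding such a graph is easy for $n=4$ and hard for $n\ge5$.
- For every graph $H_0$ with at least two non-edges, the problem is NP-hard if we forbid $H_0$ together with sufficiently many universal vertices. The condition on $H_0$ is necessary.

| Target class | Finding a minimal completion |
|---|---|
| $H$-free, where $H$ has at most one non-edge | polynomial (Proposition 3.1) |
| $C_4$-free | polynomial (Proposition 3.1) |
| line graphs | NP-hard (Theorem 3.3) |
| $W_4$-free | NP-hard (Theorem 4.2) |
| $(K_t\vee H_0)$-free, where $H_0$ has at least two non-edges and $t$ is large | NP-hard (Theorem 5.2) |

*Table 1: Summary. Hardness is with respect to Turing reductions.*

**Related Work.** Known hardness results for completions put extra demands on the solution. Aravind et al. [1] showed that finding a *minimum* $H$-free completion is NP-hard whenever $H$ has at least two non-edges, and Lokshtanov [15] proved parameterized hardness for deletion to wheel-free graphs. In *sandwich problems* [10], only specified edges may be added. These are hard for many forbidden graphs [8, 4], including $C_4$, so their hardness does not carry over to our problem. Brosse et al. [5] proved hardness of finding minimal solutions that contain some prescribed edges and avoid others.

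The closest result that we know is due to Hellmuth [13]. He showed that it is NP-complete to decide whether a graph is a subgraph of a Cartesian product without lying in a single layer. Although not phrased in terms of completions, this implies hardness for line graphs of bipartite graphs, a class with infinitely many minimal forbidden induced subgraphs. We know of no earlier hardness result, stated or implicit, for a finite set of forbidden graphs.

Our reductions let an algorithm return any undominated outcome, and read the answer to an NP-complete problem from it. Aziz et al. [2] and Igarashi and Peters [14] used this scheme for Pareto-optimal partitions and allocations.

## 2 Preliminaries

Graphs are finite and simple. A *gap* of a graph $G$ is a pair of distinct non-adjacent vertices. For a set $F$ of gaps, $G+F$ is the graph obtained by adding them as edges. Given a class $\mathcal C$, we call $F$ a *completion* if $G+F\in\mathcal C$. It is *minimal* if no proper subset is a completion.

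A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$. A vertex is *universal* if it is adjacent to all other vertices, and $K_t\vee H$ is obtained by adding $t$ universal vertices to $H$. The *4-wheel* is $W_4=K_1\vee C_4$. Its universal vertex is the *centre*, and the other vertices form the *rim*. Note that $W_4$ is 3-connected and has exactly two gaps.

In our hardness results, $\mathcal C$ contains all complete graphs, so a minimal completion always exists. We call $\mathcal C$ *hard* if a polynomial-time algorithm for finding one would imply P = NP.

To prove hardness, we transform an instance of an NP-complete problem into a graph $G$ in polynomial time, and declare certain easily recognized completions to be *clean*. We then establish two properties.

- **(a)** If $G$ has a clean completion, then the instance is a yes-instance.
- **(b)** For a yes-instance, every completion that is not clean properly contains another completion.

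Together these say that an arbitrary minimal completion is clean if and only if the instance is a yes-instance. Hence $\mathcal C$ is hard.

By 3SAT we mean the version in which each clause has three distinct variables and each variable occurs in at most four clauses. This version is NP-complete [20].

## 3 Finding a Minimal Completion

We begin with classes in which some edges are forced, in the sense that a forbidden subgraph can be repaired in only one way. Forced edges can make the problem easy, but they can also be used to make it hard.

### 3.1 Easy Cases

The following observation combines forcing with the standard vertex-incremental method [17, 6].

**Proposition 3.1.** *Suppose that $H$ has at most one gap, or that its gaps form a perfect matching. Then a minimal $H$-free completion, if one exists, can be found in polynomial time.*

*Proof.* If $H$ is complete, adding edges destroys no copy of $H$, so the empty set is the only candidate. If $H$ has one gap, repeatedly fill the gap of an induced copy of $H$. By induction, each filled gap belongs to every completion.

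Suppose the gaps of $H$ form a perfect matching. Insert the vertices of $G$ one by one, maintaining a minimal completion on the vertices inserted so far. After we insert $v$, every induced copy of $H$ contains $v$ and has exactly one gap at $v$. Fill such gaps until no copy remains. Any completion contained in the result agrees with it on the old vertices, by minimality. By induction, it then contains each gap that we filled at $v$. $\square$

In particular, $C_4$-free graphs are an easy class. Next, we note that adding universal vertices to the forbidden graph preserves hardness.

**Proposition 3.2.** *If $H$-free graphs are hard, then so are $(K_1\vee H)$-free graphs.*

*Proof.* The graphs $G$ and $K_1\vee G$ have the same gaps. Deleting any universal vertex of $K_1\vee H$ leaves a copy of $H$. So $K_1\vee(G+F)$ contains an induced $K_1\vee H$ if and only if $G+F$ contains an induced $H$. The two instances therefore have the same completions. $\square$

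### 3.2 Line Graphs

The *line graph* of a simple graph $R$ has the edges of $R$ as its vertices, with two of them adjacent when they share an endpoint. Line graphs are characterized by nine forbidden induced subgraphs [3]. For this class, one wrong choice can force every remaining gap to be filled.

**Theorem 3.3.** *It is NP-complete to decide whether a graph has a line-graph completion that leaves some gap unfilled. Consequently, line graphs are hard, and testing minimality of a line-graph completion is coNP-complete.*

*Proof.* The first problem is clearly in NP, and minimality testing is in coNP. We reduce from 3-colourability of a non-empty graph $K$. Introduce the following *points*:

- four *hubs*;
- for each $v\in V(K)$, three *anchors* $(v,1),(v,2),(v,3)$ and two *floating points* $y_v,z_v$;
- for each floating point, four further anchors, private to that point.

The vertices of $G$ are the following sets of points, and two sets are adjacent when they intersect:

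- $\{h,a\}$ for each hub $h$ and anchor $a$;
- $\{y,a\}$ for each floating point $y$ and each of its private anchors $a$;
- $\{(v,1),(v,2),y_v\}$ and $\{y_v,(v,3),z_v\}$ for each $v\in V(K)$;
- $\{z_u,z_v\}$ and $\{(u,i),(v,i)\}$ for each $uv\in E(K)$ and $i\in\{1,2,3\}$.

Suppose $K$ has a proper 3-colouring $c$. Identify $z_v$ with $(v,c(v))$. Identify $y_v$ with $(v,2)$ if $c(v)=2$, and with $(v,1)$ otherwise. Every set becomes a pair of points, and these pairs are distinct because $c$ is proper. They are thus the edges of a simple graph, whose line graph contains $G$. Two sets $\{h,a\}$ with different hubs and different anchors remain disjoint, so some gap is unfilled.

Conversely, suppose $G+F$ is the line graph of $R$ and is not complete. Each point $x$ lies in at least four sets. The corresponding edges of $R$ pairwise intersect, so they have a unique common endpoint $\rho(x)$. Each set, viewed as an edge of $R$, contains the $\rho$-images of its points. Hence each set has at most two images, and no two sets have two images in common.

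We claim that $\rho$ is injective on the anchors. Suppose $\rho(a)=\rho(a')=r$ for distinct anchors $a,a'$. Comparing $\{h,a\}$ with $\{h,a'\}$ gives $\rho(h)=r$ for every hub $h$. Comparing $\{h,b\}$ with $\{h',b\}$ for two hubs then gives $\rho(b)=r$ for every anchor $b$. In the same way, the private anchors give $\rho(y)=r$ for every floating point $y$. So $G+F$ is complete, a contradiction.

The first triple of $v$ now shows that $\rho(y_v)\in\{\rho(v,1),\rho(v,2)\}$. The second shows that $\rho(z_v)=\rho(v,c(v))$ for some $c(v)\in\{1,2,3\}$. If $c(u)=c(v)=i$ for an edge $uv$, then $\{z_u,z_v\}$ and $\{(u,i),(v,i)\}$ have two images in common. So $c$ is a proper colouring.

Finally, the completion that fills all gaps is minimal exactly when there is no other completion. This gives both consequences. $\square$

## 4 Forbidding the 4-Wheel

The last proof does not adapt to a single forbidden graph $H$ with at least two gaps. A complete graph minus one edge is $H$-free, so no particular gap is ever forced, and an algorithm can spoil a gadget by leaving chosen gaps unfilled. We will therefore encode a truth value as the parity of several choices, and ensure that the algorithm cannot fix all of them.

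Call an induced 4-cycle of $G$ a *square*, and call its two gaps *diagonals*. A set $F$ *cuts* a square if it contains at least one of its diagonals. We use three gadgets.

- A *sensor* on an ordered gap $(x,y)$ consists of new vertices $p,q,r$, the square $ypqr$, and the edges $xp,xq,xr$.
- A *prism* consists of triangles $u_1u_2u_3$ and $v_1v_2v_3$ and the three edges $u_iv_i$. Its three squares are its *faces*.
- A *band* between squares $a_1a_2a_3a_4$ and $b_1b_2b_3b_4$ consists of the edges $a_ib_i$ and $a_ib_{i+1}$, with indices modulo 4. A *tube* between *end squares* $S$ and $S'$ consists of two new *inner squares* $T,T'$ and bands joining $S$ to $T$, $T$ to $T'$, and $T'$ to $S'$.

**Lemma 4.1.** *Let $G+F$ be $W_4$-free.*

1. *If $F$ contains the gap of a sensor, then $F$ cuts its square.*
2. *If $F$ cuts two faces of a prism, then it cuts the third.*
3. *If $F$ cuts one end square of a tube, then it cuts the other.*

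*Proof.* In $G+F$, every 4-cycle whose vertices have a common neighbour has a chord. This gives (1).

For (2), suppose $F$ cuts both faces containing $u_1v_1$ but not the third face. No vertex is adjacent to the whole third face. So $F$ contains at most one of $u_1v_2,u_1v_3$ and at most one of $v_1u_2,v_1u_3$. After exchanging the indices 2 and 3 if necessary, $F$ contains $u_1v_2$ and $v_1u_3$ but not $v_1u_2$. Then $u_2u_3v_1v_2$ is chordless and has the common neighbour $u_1$, a contradiction.

For (3), it suffices to consider one band. By symmetry, suppose $a_1a_3\in F$ while $b_1b_2b_3b_4$ is not cut. The cycles $a_1b_2b_3a_3$ and $a_3b_4b_1a_1$ have the common neighbours $a_2$ and $a_4$, respectively. So $F$ contains one of $a_1b_3,a_3b_2$ and one of $a_3b_1,a_1b_4$. Since neither $a_1$ nor $a_3$ is adjacent to all four $b_i$, only two cases remain.

- $F$ contains $a_1b_3$ and $a_3b_1$ but not $a_3b_2$. Then $b_1b_2b_3a_3$ is chordless and has the common neighbour $a_1$.
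- $F$ contains $a_3b_2$ and $a_1b_4$ but not $a_1b_3$. Then $b_2b_3b_4a_1$ is chordless and has the common neighbour $a_3$.

Both cases are impossible. $\square$

**Theorem 4.2.** *If P ≠ NP, then no polynomial-time algorithm finds a minimal $W_4$-free completion.*

*Proof.* Given a 3SAT formula $\varphi$, we build $G$ in four stages.

*Variable gadgets.* Let $D$ be the triangle-free graph formed by two 5-cycles $e_1\cdots e_5$ and $f_1\cdots f_5$ and the edges $e_if_i$. For each variable, take a copy of $D$. Replace each node by two non-adjacent vertices, called a *choice gap*. Replace each edge by all four edges between the corresponding choice gaps, so that it becomes a square. For each $i$, add a *hub* adjacent to the four vertices of $e_i$ and $f_i$. The ten squares arising from the two 5-cycles are *guard squares*.

A *selection* consists of exactly one of $e_i,f_i$ for each $i$. Its value is *true* if it contains an odd number of the $e_i$, and *false* otherwise.

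*Wires.* For each choice gap $xy$, put a first sensor on $(x,y)$, with new vertices $p,q,r$. Put a second sensor on $(y,q)$, with new vertices $p',q',r'$. The three disjoint gaps $pr$, $qq'$ and $p'r'$ are the *wires* of $xy$. Let $L$ be the set of all vertices introduced so far.

*Tests.* Add a new square $Z$. Consider a clause, three selections whose values falsify it, and one wire of each of the 15 selected gaps. We call such a set of wires *bad*. For each bad set $\{w_1,\dots,w_{15}\}$, add the following.

- For each $j$, add a new sensor on $w_j$, in either orientation. Call its square $I_j$, and write $O_1=I_1$.
- For $j=2,\dots,15$, add a new prism with faces $A_j,B_j,O_j$, a tube from $O_{j-1}$ to $A_j$, and a tube from $I_j$ to $B_j$.
- Add a tube from $O_{15}$ to $Z$.

*Feedback.* Extend each guard square to a prism by adding two new vertices. Join each of the two new faces to $Z$ by a tube.

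There are only constantly many bad sets per clause, so $G$ has polynomial size. A completion is *clean* if it does not cut $Z$.

*Property (a).* Let $F$ be a clean completion. Because of the hubs, $F$ contains a selection for each variable. Fix one for each variable, and consider the resulting truth assignment. By Lemma 4.1(1), each selected gap has a wire in $F$. If a clause were falsified, $F$ would therefore contain a bad set. By Lemma 4.1, it would cut all the squares $I_j$ of that set, then $O_2,\dots,O_{15}$, and finally $Z$. So the assignment satisfies $\varphi$.

*Property (b).* Suppose $\varphi$ is satisfiable, and let $F$ be a completion that cuts $Z$. By Lemma 4.1, $F$ cuts every guard square. In each variable gadget, it thus contains a vertex cover of each 5-cycle, and hence at least three $e_i$ and at least three $f_i$. So it contains both $e_i$ and $f_i$ for some $i$. It follows that $F$ contains selections of both values.

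Choose selections within $F$ according to a satisfying assignment. For each selected gap $xy$, choose one of $yq,pr$ that lies in $F$. If we chose $yq$, also choose one of $qq',p'r'$ that lies in $F$. Let $F_0\subseteq F$ consist of all selected and chosen gaps, and call the wires in $F_0$ *live*. Each selected gap has exactly one live wire, and the other choice gaps have none. No bad set is entirely live, since its three selections would then be the ones we chose.

In each test, call $I_j$ and $B_j$ *lit* if $w_j$ is live. Call $O_j$ and $A_{j+1}$ lit if $w_1,\dots,w_j$ are all live. In particular, $O_{15}$ is unlit. The square $Z$ and the faces of the feedback prisms are also unlit. The two ends of each tube have the same status, and we give this status to the tube. Each prism has zero, one or three lit faces.

Let $U$ consist of the endpoints of live wires and the vertices of lit squares and lit tubes. Define
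$$F'=F_0\cup\{g\in F: g\subseteq U\},\qquad G'=G+F'.$$
Then $F'\subsetneq F$, because $F'$ does not cut $Z$. It remains to show that $G'$ is $W_4$-free. Suppose that a set $X$ induces $W_4$ in $G'$.

*Step 1: $X$ contains no inner vertex of an unlit tube.* All gaps in $F'$ lie inside $L\cup U$. Each diagonal of an end square of an unlit tube has an endpoint outside $L\cup U$, so $F'$ does not cut that square. Inner vertices of unlit tubes also lie outside $L\cup U$. The neighbourhood of such a vertex $s$ therefore induces a 6-cycle in $G'$, and $s$ is not the centre of $X$.

Suppose $s$ lies on the rim. The centre $z$ must then lie in the end square $S$ next to $s$. The vertices $s$ and $z$ have exactly two common neighbours: a vertex $z'$ of $S$ and an inner vertex $s'$. These are the rim neighbours of $s$. The fourth rim vertex is a common neighbour of $s'$ and $z$ other than $s$, so it is the other neighbour $z''$ of $z$ on $S$. But then the rim edge $z'z''$ is a diagonal of $S$, a contradiction.

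*Step 2: $X\subseteq L\cup U$.* Delete the inner vertices of all unlit tubes. Three kinds of vertices remain outside $L\cup U$.

- A vertex of $Z$ now has degree two, so it is not in $X$.
- The neighbourhood of a prism vertex now induces an edge plus an isolated vertex. This is impossible for a vertex of $X$, whose neighbourhood must contain an induced three-vertex path.
- The three new vertices of a sensor on a non-live wire are now separated from the rest by the two endpoints of that wire. If $X$ contained one of them, 3-connectivity would make $X$ equal to these five vertices. But these span three gaps.

*Step 3: $X$ induces $W_4$ in the subgraph of $G+F_0$ on $L$.* The graphs $G'$ and $G+F$ agree on $U$, so $X\not\subseteq U$. For each vertex of $L\setminus U$, its neighbours in $U$ lie within a single live wire, because each choice gap has at most one live wire.

We claim that $X\cap U$ lies within a single live wire. This is immediate if the centre of $X$ is outside $U$. Otherwise, all vertices of $X\setminus U$ are adjacent to the centre, so their neighbours in $U$ lie in the live wire $w$ containing the centre. Then $w$ separates $X\setminus U$ from $(X\cap U)\setminus w$, and the latter set is empty by 3-connectivity. This proves the claim. Hence $X\subseteq L$, and $G'$ agrees with $G+F_0$ on $X$.

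*Step 4: this subgraph is $W_4$-free.* The new vertices of each second sensor are separated from the rest of $L$ by two vertices. The five vertices of the sensor span either one or three gaps of $G+F_0$. As in Step 2, $X$ avoids the new vertices. After deleting them, the same argument applies to the first sensors. So $X$ lies in a variable gadget.

A hub is not the centre, since its neighbourhood spans only one gap. Suppose the centre $z$ belongs to a choice gap $g$. Within the gadget, the neighbours of $z$ are one hub, the vertices of the three choice gaps adjacent to $g$ in $D$, and possibly the other endpoint of $g$. That endpoint is adjacent to all the other neighbours, so it is not on the rim. There are no edges between the three choice gaps, because $D$ is triangle-free, and the hub is adjacent to only one of them. The remaining neighbours thus induce components with at most three vertices, and cannot contain the rim.

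This contradiction establishes (b). $\square$

Together with Propositions 3.1 and 3.2, this gives a sharp threshold.

**Corollary 4.3.** *Let $H$ be obtained from $K_n$ by deleting two disjoint edges. A minimal $H$-free completion can be found in polynomial time if $n=4$, and is NP-hard to find if $n\ge5$.*

By complementation, it is also NP-hard to find an edge-maximal spanning subgraph with no induced $2K_2+K_1$.

## 5 Forbidding Graphs with Many Universal Vertices

We have seen that one universal vertex turns $C_4$ into a hard forbidden graph. We now show that enough universal vertices do this to every graph with at least two gaps. The main task is to find a replacement for the two 5-cycles.

In this section, a *copy* of a graph $J$ is the edge set of an induced subgraph isomorphic to $J$. Given disjoint copies $Q_1,\dots,Q_m$, a *selection* consists of exactly one edge from each $Q_i$. We use the induced Ramsey theorem [9]: for every graph $J$ and integer $k$, there is a graph $R$ such that every $k$-colouring of $E(R)$ has a monochromatic copy of $J$.

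**Lemma 5.1.** *Let $J$ have $k\ge2$ edges and no isolated vertices. There are a graph $\Gamma$, disjoint copies $Q_1,\dots,Q_m$ of $J$ in $\Gamma$, and an assignment of truth values to the selections, with the following property. Every set of edges meeting all copies of $J$ in $\Gamma$ contains both a true selection and a false selection.*

*Proof.* We first construct a graph $\Gamma'$ with disjoint *marked* copies of $J$, such that every set $Y$ of edges meeting all copies of $J$ contains two edges of some marked copy.

If $J$ is a star, take a star with $2k$ edges and split it into two marked copies. Then $|Y|\ge k+1\ge3$, which suffices. If $J$ is a triangle, decompose $K_7$ into seven marked triangles. A triangle-free graph on seven vertices has at most 12 edges, so $|Y|\ge9$, which again suffices.

Otherwise, $J$ has two disjoint edges. Let $R$ be given by the induced Ramsey theorem for $J$ and $k$. Take disjoint graphs $R_f\cong R$ for $f\in E(J)$ and $J_g\cong J$ for $g\in E(R)$. For each pair $(f,g)$, take a new graph isomorphic to $J$. Identify two disjoint edges of it with the edge $g$ of $R_f$ and the edge $f$ of $J_g$, respectively. Mark the resulting edge set $Q_{f,g}$.

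Only $Q_{f,g}$ contributes edges between $R_f$ and $J_g$. Hence the marked copies are induced and have no edges in common, and each $R_f$ and $J_g$ remains induced.

Given $Y$, colour each $g\in E(R)$ by some $f$ such that $Y$ contains the edge $f$ of $J_g$. There is a monochromatic copy of $J$ in $R$, say of colour $f$. The set $Y$ contains some edge $g$ of the corresponding copy in $R_f$. It also contains the edge $f$ of $J_g$. These are two edges of $Q_{f,g}$.

Now choose a prime $p\ge k$. Let $\Gamma$ be the disjoint union of $p-1$ graphs isomorphic to $\Gamma'$, and let $Q_1,\dots,Q_m$ be all their marked copies. Number the edges of each $Q_i$ by $0,\dots,k-1$. A selection is *true* if its numbers sum to $0$ modulo $p$, and *false* otherwise.

A set meeting all copies of $J$ meets every $Q_i$, and offers two choices in at least $p-1$ of them. We use the elementary case of the Cauchy–Davenport theorem: if $\emptyset\ne B\subsetneq\mathbb Z_p$ and $d\neq0$, then $B\cup(B+d)$ is larger than $B$. So each of these choices enlarges the set of attainable sums, until all $p$ residues are attained. $\square$

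**Theorem 5.2.** *Let $H_0$ be a graph. If $H_0$ has at most one gap, then for every $t$, a minimal $(K_t\vee H_0)$-free completion, if one exists, can be found in polynomial time. Otherwise, finding one is NP-hard for all sufficiently large $t$.*

*Proof.* The first statement follows from Proposition 3.1. For the second, we may assume that $H_0$ has no universal vertex, since such vertices can be absorbed into $K_t$. Let $J$ be the complement of $H_0$, and let $k\ge2$ be its number of edges. Take $\Gamma$ and $Q_1,\dots,Q_m$ from Lemma 5.1. Let $\varphi$ be a 3SAT formula.

*Slots.* We first define an auxiliary graph $\Sigma$ as a disjoint union of *parts*.

- For each variable $x$, the part $\Sigma_x$ is the disjoint union of a graph $\Gamma_x\cong\Gamma$ and a graph $J_e\cong J$ for each edge $e$ of $\Gamma_x$.
- One further part $\Sigma_0$ is the disjoint union of $k+1$ graphs $J^0,\dots,J^k$, each isomorphic to $J$.

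Call the edges of $\Sigma$ *slots*. Two parts are *linked* if one of them is $\Sigma_0$, or if their variables share a clause.

We start $G$ on the vertex set of $\Sigma$. Two vertices are adjacent if they lie in the same part or in linked parts, and do not form a slot. Let $s$ bound the number of vertices in a part; this bound depends only on $H_0$. Each variable shares a clause with at most eight others. So even with all slots filled, every clique on $V(\Sigma)$ has at most $10s$ vertices. Fix any $t>10s$, and write $H=K_t\vee H_0$.

*Rules.* A *rule* $A\Rightarrow T$ consists of a set $A$ of slots and a copy $T$ of $J$ in $\Sigma$. We use four kinds.

1. $\emptyset\Rightarrow Q_i$, for each $Q_i$ in each $\Gamma_x$.
2. $\{e\}\Rightarrow J_e$, for each edge $e$ of each $\Gamma_x$.
3. $A\Rightarrow J^j$, for $0\le j\le k$ and every set $A$ obtained as follows. Take a clause and three selections whose values falsify it. For each of the $3m$ selected edges $e$, put one slot of $J_e$ into $A$.
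4. $A\Rightarrow T$, for every set $A$ consisting of one slot from each of $J^0,\dots,J^k$, and every copy $T$ of $J$ in every $\Gamma_x$.

In each rule, $A\cup T$ is the edge set of an induced subgraph of $\Sigma$ in which the slots of $A$ are isolated edges. The parts involved are pairwise linked, and $2|A|\le3s<t$.

For each rule, add to $G$ a clique of $t-2|A|$ new *private* vertices. Outside this clique, they are adjacent exactly to the endpoints of $A\cup T$. These private vertices and endpoints form the *block* of the rule. The block has $|V(H)|$ vertices, and its gaps are exactly $A\cup T$. Consequently, every $H$-free completion that contains $A$ must meet $T$.

The number of rules is linear in the size of $\varphi$. A completion is *clean* if it is disjoint from at least one of $J^0,\dots,J^k$.

*Property (a).* By rules (1), a clean completion $F$ contains a selection for each variable. Fix one for each variable. If their values falsified a clause, rules (2) and (3) would make $F$ meet every $J^j$. So $\varphi$ is satisfiable.

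*Property (b).* Suppose $\varphi$ is satisfiable and the completion $F$ meets every $J^j$. By rules (4), $F$ meets every copy of $J$ in every $\Gamma_x$. By Lemma 5.1, we can choose selections within $F$ whose values satisfy $\varphi$. By rules (2), for each selected edge $e$ we can also choose one slot of $J_e$ that lies in $F$. Let $F'$ consist of the selected edges and these slots. Then $F'\subsetneq F$, because $F'$ avoids $\Sigma_0$.

Suppose $G+F'$ contains an induced $H$. Its $t$ universal vertices form a clique, so one of them is private, since $t>10s$. The closed neighbourhood of this vertex is its block. Hence the block itself induces $H$, and has exactly $k$ gaps in $G+F'$. We rule this out for each kind of block.

1. Here $F'$ contains exactly one edge of $Q_i$, which leaves $k-1$ gaps.
2. Here there are $k-1$ gaps if $e$ is selected, and $k+1$ otherwise.
3. Here $F'$ avoids $J^j$. Also $A\not\subseteq F'$, since otherwise the three falsifying selections would be the ones we chose. So there are more than $k$ gaps.
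4. Here all $k+1$ slots of $A$ are still gaps.

Thus $F'$ is an $H$-free completion. $\square$

## 6 Conclusion

Asking for a minimal completion instead of a minimum one does not always restore tractability. The problem is hard for line graphs, for a single forbidden graph on five vertices, and for every forbidden graph with two or more gaps once it has been given enough universal vertices.

A full classification for $H$-free graphs remains open. By Proposition 3.2, each graph $H_0$ with at least two gaps has a threshold number of added universal vertices from which the problem is hard. Assuming P ≠ NP, this threshold is one for $C_4$. Our general bound comes from Ramsey's theorem and is very large, and we do not know whether an absolute constant suffices. The claw is a natural small case to consider next. Finally, none of our hard classes is closed under adding a universal vertex, so our results do not cover perfect graphs. It would be interesting to know whether a class with this closure property and finitely many forbidden induced subgraphs can be hard.
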